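\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem,microtype,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\dtrdeg}{\trdeg^{\delta}}

\title[Parameters of the general matrix differential equation]{A short proof that the general matrix differential equation needs $n$ parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of M.~C.~Tsui states that gauge transformations reduce the general $n\times n$ matrix differential equation $\delta(Y)=AY$ to $n$ parameters and no fewer. We give a short proof by elementary algebra, without differential Galois theory or the cyclic vector theorem. After $A$ is replaced by $A/t$, every scalar equation derived from the system degenerates at $t=0$ to the characteristic polynomial of $A$, whose $n$ coefficients are differentially algebraically independent.
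\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

A change of basis brings an $n\times n$ matrix with indeterminate entries to companion form, and so reduces its $n^2$ parameters to $n$. No change of basis does better, because the $n$ coefficients of the characteristic polynomial are algebraically independent and can be computed from any conjugate of the matrix. The same question for differential equations is harder, since gauge transformations do not preserve the characteristic polynomial. This paper shows that the classical argument can nevertheless be made to work.

Fix an integer $n\ge 1$ and a differential field $(F,\delta)$ of characteristic zero. Nothing is assumed about the constants of $F$. Let $A=(a_{ij})$ be an $n\times n$ matrix of differential indeterminates over $F$, and let $K=F\langle a_{ij}\rangle$ be the differential field that they generate. One calls $\delta(Y)=AY$ the \emph{general matrix differential equation}. For $P\in\GL_n(K)$, the substitution $Z=PY$ turns it into the \emph{gauge equivalent} equation
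\begin{equation}\label{eq:gauge}
\delta(Z)=BZ,\qquad B=PAP^{-1}+\delta(P)P^{-1}.
\end{equation}
The number of parameters in \eqref{eq:gauge} is the largest number of entries of $B$ that are differentially algebraically independent over $F$. Let $\gamma(n)$ be the least value of this number as $P$ ranges over $\GL_n(K)$. We give a new proof of the main theorem of \cite{tsui}.

\begin{introthm}[Theorem \ref{thm:main}; {\cite[Theorem 1]{tsui}}]\label{introthm:main}
The equality $\gamma(n)=n$ holds for every $n\ge 1$.
\end{introthm}

The idea is as follows. Eliminating the other unknowns from \eqref{eq:gauge} gives a scalar equation for the first coordinate of $Z$, with coefficients in the differential field generated by the entries of $B$. Now replace $A$ by $A/t$, where $t$ is a new constant, so that the system reads $t\,\delta(Y)=AY$. At $t=0$ the derivation disappears, and the suitably rescaled scalar equation becomes the characteristic polynomial of $A$, whatever $P$ was. Any differential relation among the coefficients of the scalar equation would therefore give one among the coefficients of the characteristic polynomial, and there is none.

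The only earlier argument for Theorem \ref{introthm:main} known to us is Tsui's. It develops a version, for Picard-Vessiot extensions, of the essential dimension of J.~Buhler and Z.~Reichstein \cite{buhler-reichstein}. It then passes from the Galois group $\GL_n$ to a subgroup $(\mathbb Z/k\mathbb Z)^n$, removes the superfluous variables by a differential form of a lemma of Roquette, and treats the finite group by Kummer theory and induction (on this last step, see Remark \ref{rem:induction}). We use none of this, and we do not discuss the bounds for generic Picard-Vessiot extensions that also appear in \cite{tsui}. For normal forms of general equations for the classical groups, see D.~Robertz and M.~Sei\ss{} \cite{robertz-seiss}.

The devices in our proof come from other subjects. The operator $t\delta-A$ is a $\lambda$-connection in the sense of P.~Deligne, and setting $t=0$ is the familiar semiclassical limit, in which a connection becomes a Higgs field; see \cite{simpson} and \cite{arinkin}. Closest to our key step is a principle from the theory of differential equations over valued fields: when the matrix of a system is large compared with the derivation, the associated scalar operator behaves like its characteristic polynomial. See G.~Christol and B.~Dwork \cite{christol-dwork} and K.~Kedlaya \cite[Chapter 6]{kedlaya}. Passing to leading homogeneous parts is also a known way to bound covariant dimension, a relative of essential dimension \cite{kraft-schwarz}. Our contribution is to apply these ideas to the general equation, where the characteristic polynomial is irreducible and the comparison takes a few lines. No result from these works is needed below.

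\section{Background}\label{section:background}

This section fixes notation. Standard references are \cite{kolchin} and \cite{vdps}.

\subsection{Differential polynomials and parameters}
We write $F\{x_0,\dots,x_{n-1}\}$ for the ring of differential polynomials over $F$, that is, the polynomial ring in the $x_i$ and all their formal derivatives. Elements $b_0,\dots,b_{n-1}$ of a differential extension of $F$ are \emph{differentially algebraically independent} over $F$ if no nonzero differential polynomial over $F$ vanishes at them. The ring $R=F\{a_{ij}\}$ is a polynomial ring over a field, hence a unique factorization domain, and $K$ is its field of fractions.

As for ordinary transcendence degree, all maximal differentially algebraically independent subsets of a differential field extension $E/F$ have the same cardinality $\dtrdeg_FE$, and every set of differential generators of $E/F$ contains such a subset \cite[Chapter II, Section 9]{kolchin}. So the number of parameters in \eqref{eq:gauge} is $\dtrdeg_FF\langle B\rangle$, where $F\langle B\rangle$ is the differential field generated over $F$ by the entries of $B$.

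\subsection{Gauge transformations}
Elements of $K^n$ are row vectors. For an $n\times n$ matrix $M$ over $K$, define
$$
\nabla_M:K^n\to K^n,\qquad \nabla_M(v)=\delta(v)+vM.
$$
If $\delta(Y)=MY$, then $\delta(vY)=\nabla_M(v)Y$. Thus a linear relation among the vectors $\nabla_M^k(v)$ is a scalar differential equation for $vY$.

The formula for $B$ in \eqref{eq:gauge} is equivalent to $\delta(P)+PA=BP$. It gives
\begin{equation}\label{eq:intertwine}
\nabla_A(wP)=\delta(w)P+w\bigl(\delta(P)+PA\bigr)=\nabla_B(w)P\qquad\text{for all }w\in K^n.
\end{equation}

\section{Scalar equations and the characteristic polynomial}\label{section:scalar}

In this section we show that every scalar equation obtained from $\delta(Y)=AY$ has $n$ independent coefficients (Proposition \ref{prop:key}). We begin with the characteristic polynomial
$$
\chi(T)=\det(TI-A)=T^n+c_{n-1}T^{n-1}+\cdots+c_0\in R[T].
$$

\begin{lemma}\label{lem:charpoly}
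\leavevmode
\begin{enumerate}[label={(\arabic*)}]
\item\label{char:1} The elements $c_0,\dots,c_{n-1}$ are differentially algebraically independent over $F$.
\item\label{char:2} If $u\in K^n$ is nonzero and $p\in K[T]$ satisfies $u\,p(A)=0$, then $\chi$ divides $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi:R\to F\{x_0,\dots,x_{n-1}\}$ be the differential $F$-algebra homomorphism that sends $A$ to the companion matrix of $q=T^n+x_{n-1}T^{n-1}+\cdots+x_0$. Then $\pi(c_k)=x_k$, which proves \ref{char:1}.

The polynomial $q$ is irreducible in $F\{x_0,\dots,x_{n-1}\}[T]$, being monic of degree one in $x_0$. If $\chi$ were a product of two monic polynomials of positive degree in $K[T]$, both would lie in $R[T]$ by Gauss's lemma, and $\pi$ would carry them to a factorization of $q$. So $\chi$ is irreducible over $K$. If $\chi$ does not divide $p$, then $fp+g\chi=1$ for some $f,g\in K[T]$. Since $\chi(A)=0$, the matrix $p(A)$ is then invertible, and $u\,p(A)\ne0$. This proves \ref{char:2}.
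\end{proof}

Next we introduce the parameter $t$. Let $\delta$ act on the Laurent series field $K((t))$ coefficientwise, so that $\delta(t)=0$. Then $K[[t]]$ is a differential subring, and taking the constant term $f\mapsto f(0)$ is a differential homomorphism $K[[t]]\to K$. The differential $F$-algebra homomorphism $R\to K((t))$ with $a_{ij}\mapsto t^{-1}a_{ij}$ multiplies a homogeneous polynomial of degree $d$ in the $a_{ij}^{(k)}$ by $t^{-d}$. It is therefore injective, and extends to an embedding of differential fields over $F$,
$$
\varphi:K\to K((t)),\qquad \varphi(A)=t^{-1}A.
$$

\begin{prop}\label{prop:key}
Let $v\in K^n$ be nonzero and put $v_k=\nabla_A^k(v)$. Suppose that
\begin{equation}\label{eq:relation}
r_0v_0+r_1v_1+\cdots+r_nv_n=0
\end{equation}
with $r_0,\dots,r_n\in K$ not all zero. Then $r_n\neq0$, and the $n$ elements $b_k=r_k/r_n$, for $0\le k<n$, are differentially algebraically independent over $F$.
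\end{prop}

\begin{proof}
We make the same move three times: apply $\varphi$, multiply by a power of $t$, and set $t=0$.

\emph{The vectors.} Choose $\ell\in\mathbb Z$ so that $t^\ell\varphi(v)$ lies in $K[[t]]^n$ and has nonzero constant term $u\in K^n$. Put $w_k=t^{\ell+k}\varphi(v_k)$. Applying $t^{\ell+k+1}\varphi$ to $v_{k+1}=\delta(v_k)+v_kA$ gives
$$
w_{k+1}=t\,\delta(w_k)+w_kA.
$$
By induction, $w_k\in K[[t]]^n$ and $w_k(0)=uA^k$ for all $k$.

\emph{The linear relation.} Choose $m\in\mathbb Z$ so that the series $g_k=t^{m-k}\varphi(r_k)$, for $0\le k\le n$, lie in $K[[t]]$ and their constant terms are not all zero. Applying $t^{\ell+m}\varphi$ to \eqref{eq:relation} gives $\sum_k g_kw_k=0$. At $t=0$ this reads
$$
u\,p(A)=0,\qquad\text{where } p(T)=\sum_{k=0}^n g_k(0)T^k\neq0.
$$
By Lemma \ref{lem:charpoly}\ref{char:2} and a comparison of degrees, $p=g_n(0)\chi$ with $g_n(0)\ne0$. Hence $r_n\neq0$ and $g_n$ is a unit of $K[[t]]$. For $0\le k<n$, the series $f_k=g_k/g_n$ then satisfies
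\begin{equation}\label{eq:limit}
f_k=t^{n-k}\varphi(b_k)\in K[[t]],\qquad f_k(0)=c_k.
\end{equation}

\emph{A differential relation.} Suppose that $Q(b_0,\dots,b_{n-1})=0$ for some nonzero $Q\in F\{x_0,\dots,x_{n-1}\}$. Because $\delta(t)=0$, the substitution $x_k\mapsto t^{k-n}x_k$ just multiplies each monomial of $Q$ by a power of $t$. So for a suitable integer $s$,
$$
t^sQ(t^{-n}x_0,\dots,t^{-1}x_{n-1})=Q_0+tQ_1+\cdots+t^sQ_s,
$$
with $Q_i\in F\{x_0,\dots,x_{n-1}\}$ and $Q_0\ne0$. Substitute $f_k$ for $x_k$. By \eqref{eq:limit}, the left side becomes $t^s\varphi(Q(b_0,\dots,b_{n-1}))=0$, while the right side becomes a power series with constant term $Q_0(c_0,\dots,c_{n-1})$. This contradicts Lemma \ref{lem:charpoly}\ref{char:1}.
\end{proof}

\begin{ex}
For $n=2$ and $v=(1,0)$, a direct computation gives
$$
b_1=-\tr A-\frac{\delta(a_{12})}{a_{12}},\qquad
b_0=\det A-\delta(a_{11})+a_{11}\frac{\delta(a_{12})}{a_{12}}.
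$$
In each formula the terms involving $\delta$ have degree one less than the first term, so they vanish in the limit \eqref{eq:limit}.
\end{ex}

\section{Proof of the main theorem}\label{section:main-thm}

Both the lower and the upper bound follow from Proposition \ref{prop:key}.

\begin{thm}\label{thm:main}
The equality $\gamma(n)=n$ holds for every $n\ge 1$.
\end{thm}

\begin{proof}
Write $e=(1,0,\dots,0)\in K^n$.

Let $P\in\GL_n(K)$, let $B$ be as in \eqref{eq:gauge}, and put $K_0=F\langle B\rangle$. The $n+1$ vectors $e,\nabla_B(e),\dots,\nabla_B^n(e)$ lie in $K_0^n$, so $\sum_{k=0}^n r_k\nabla_B^k(e)=0$ for some $r_k\in K_0$, not all zero. Multiplying on the right by $P$ and using \eqref{eq:intertwine}, we get
$$
\sum_{k=0}^n r_k\nabla_A^k(eP)=0.
$$
Since $eP\neq0$, Proposition \ref{prop:key} shows that $r_n\ne0$ and that the $n$ elements $r_0/r_n,\dots,r_{n-1}/r_n$ of $K_0$ are differentially algebraically independent over $F$. Thus $\dtrdeg_FK_0\ge n$, and so $\gamma(n)\ge n$.

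For the reverse inequality, put $v_k=\nabla_A^k(e)$. Proposition \ref{prop:key} rules out any nontrivial relation \eqref{eq:relation} with $r_n=0$, so $v_0,\dots,v_{n-1}$ are the rows of a matrix $P\in\GL_n(K)$. The rows of $\delta(P)+PA$ are $v_1,\dots,v_n$. Hence the first $n-1$ rows of $B=(\delta(P)+PA)P^{-1}$ are standard basis vectors, and only the $n$ entries of its last row can lie outside $F$. Therefore $\gamma(n)\le n$.
\end{proof}

We close with a remark on the earlier argument. It plays no part in the proof above.

\begin{rem}\label{rem:induction}
In the arXiv text of \cite{tsui}, Theorem \ref{thm:main} rests on Proposition 3.5 and Corollary 3.6 there, which treat the groups $\mathbb G_m^n$, $\mathbb G_a^n$ and $(\mathbb Z/k\mathbb Z)^n$ by a single induction. The induction assumes that the first $n-1$ generators $z_i$ of a descended extension lie in $F\langle y_1,\dots,y_{n-1}\rangle$, where the $y_i$ are the original generators. This need not hold.

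Take $F=\mathbb C(x)$ with $\delta=d/dx$, and differential indeterminates $y_1,y_2$. Put $E=F\langle\delta(y_1),\delta(y_2)\rangle$ and
$$
h=x\,\delta(y_1)-\delta(y_2)\in E,\qquad z_1=y_1+h,\qquad z_2=y_2+xh.
$$
Then $z_1\notin F\langle y_1\rangle$. Moreover $E(z_1,z_2)=F\langle y_1,y_2\rangle$ and $\delta(z_2)=x\,\delta(z_1)$. So the $\mathbb G_a^2$-extension $F\langle y_1,y_2\rangle/E$ descends to the one-parameter field $F\langle\delta(z_1)\rangle$, contrary to the additive case of that corollary. The example does not refute the case $(\mathbb Z/k\mathbb Z)^n$, which is the one used for the main theorem, but it shows that the induction needs further justification.
\end{rem}

\end{document}
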